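\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Gh}{\widehat{G}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\fV}{\mathcal{V}}
\newcommand{\fY}{\mathcal{Y}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Sch}{\mathrm{S}}
\newcommand{\trig}{\mathrm{Trig}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\Tee}{\mathbb{T}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[Beurling--Fourier algebras and uniform algebras]
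{Beurling--Fourier algebras as quotients of uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact group, $\omega$ a weakly subadditive weight on $\Gh$, and
$1\le p\le2$. We prove that the $p$-Beurling--Fourier algebra $\A^p(G,\omega)$ is
isomorphic to an operator algebra exactly when it is isomorphic to a quotient of a
uniform algebra, and that this happens exactly when
$\sum_\pi d_\pi^{2/p-1}\omega(\pi)^{-2}<\infty$. For $p=1$ and polynomial weights on a
connected Lie group, the critical order is $(\dim G+\operatorname{rank}G)/4$. For
groups which are not tall, and for $\su(2)$ with polynomial weights, we find sharp
conditions for all $1\le p\le\infty$, both for isomorphism and for complete
isomorphism. We also show that $G_2$ is the only non-trivial compact connected Lie
group for which Johnson's algebra $\A_\gamma(G)$ is isomorphic to an operator algebra.
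\end{abstract}

\maketitle

\subsection{Introduction and plan}
A compact group $G$, a weight $\omega$ on $\Gh$ and an index $1\le p\le\infty$
determine the $p$-Beurling--Fourier algebra of Lee, Samei and Spronk \cite{LSS}:
\[
u\in\A^p(G,\omega)\quad\text{if and only if}\quad
\sum_{\pi\in\Gh}\omega(\pi)d_\pi^{1+\frac1{p'}}\norm{\hat u(\pi)}_p<\infty .
\]
For $p=1$ these are the Beurling--Fourier algebras $\A(G,\omega)$ of \cite{LS,LST}.
They include Johnson's algebra $\A_\gamma(G)$ (\cite{johnson}), for which
$\omega(\pi)=d_\pi$.

Varopoulos \cite{varopoulos} discovered that the weight $(1+|n|)^\alpha$ turns
$\A(\Tee)$ into a \emph{Q-algebra}, that is, an algebra isomorphic to a quotient of a
uniform algebra, precisely when $\alpha>\frac12$. By a theorem of Cole (see
\cite{davie}), a Q-algebra is \emph{representable}: it is isomorphic to a closed
algebra of operators on a Hilbert space. The search for a non-commutative form of
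Varopoulos's theorem was begun by Ghandehari, Lee, Samei and Spronk \cite{GLSS}. They
studied \emph{complete representability}, in which the isomorphism must be a complete
isomorphism. Let $G$ be a connected Lie group of dimension $d(G)$ and rank $r(G)$, and
let $\omega_S^\alpha$ be a polynomial weight of order $\alpha$. It is shown in
\cite{GLSS} that $\A(G,\omega_S^\alpha)$ is completely representable if
$\alpha>d(G)/2$, and, by restriction to a torus, that for $\su(n)$ this fails if
$\alpha\le r(G)/2$. For general $p$, the sufficient condition
\begin{equation}\label{eq:old}
\alpha>\frac{d(G)}2+\frac{d(G)-r(G)}{2p'}
\end{equation}
is obtained in \cite{LSS}. That paper ends, in Question (h), by asking for the sharp
bounds, both for complete representability and for representability. We know of no
sharp bound in the literature for any non-abelian connected Lie group. (For a related
problem on convolution algebras, see \cite{LY}.)

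Our main result, Theorem \ref{theo:main}, extends Varopoulos's theorem to all compact
groups. For $1\le p\le2$ and every weakly subadditive weight,
\[
\A^p(G,\omega)\text{ is a Q-algebra}\iff\text{it is representable}\iff
\sum_{\pi\in\Gh}\frac{d_\pi^{2/p-1}}{\omega(\pi)^2}<\infty .
\]
In particular, $\A(G,\omega_S^\alpha)$ is a Q-algebra if and only if
\[
\alpha>\frac{d(G)+r(G)}4 .
\]
The critical order is thus the mean of the two exponents in \cite{GLSS}. For $p=2$ it
is $r(G)/2$. Sufficiency is proved in Section \ref{sec:Q}, by way of Davie's criterion
and a multilinear Grothendieck inequality. Necessity is proved in Section
\ref{sec:nec}, and uses no subgroups. We place many translates of one functional at
widely separated frequencies, so that a single Hilbert space factorization has to
dominate all of them, and then we average.

If $G$ is not tall, for instance if $G=\mathrm U(n)$, the same method gives sharp
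conditions for every $p$ in both categories (Theorems \ref{theo:main} and
\ref{theo:cb}). Semisimple groups can behave differently. In Section \ref{sec:su2} we
prove that the critical orders for $\su(2)$ are $\max\{\frac1p,\frac12\}$ for
representability and $\frac12+\max\{\frac1p,\frac12\}$ for complete representability.
This needs an estimate of Kakeya type for $6j$-symbols. Section \ref{sec:johnson}
treats Johnson's algebra, whose weight is in general not weakly subadditive. Among
non-trivial connected Lie groups, it is representable only for $G_2$.

We do not settle all of Question (h). For semisimple groups other than $\su(2)$, we
give only upper and lower bounds for representability when $p>2$, and for complete
representability when $p>1$. The last section has a table of the results and lists
what remains open.

\subsection{Fourier series and weights}
We follow the notation of \cite{LSS}. The span of the coefficients $\pi_{ij}$ of
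$\pi\in\Gh$ is $\trig_\pi$, and $\trig_F=\bigoplus_{\pi\in F}\trig_\pi$ for
$F\subset\Gh$. The component of a function $u$ in $\trig_\pi$ is
$u_\pi=d_\pi\Tr(\hat u(\pi)\pi(\cdot))$. For $X\in\M_d$, we write $\norm X_q$ for the
Schatten norm and $|X|_q=d^{-1/q}\norm X_q$. With $t_+=\max\{t,0\}$ we have
\begin{equation}\label{eq:schatten}
|X|_2\le d^{(1/q-1/2)_+}|X|_q .
\end{equation}
For a linear functional $\Phi$ on $\trig(G)=\trig_{\Gh}$ and a finite dimensional
unitary representation $\varrho$, let $\Phi_\varrho$ be the matrix
$[\Phi(\varrho_{ij})]$. It is unitarily equivalent to the direct sum of the
$\Phi_\sigma$ over the irreducible constituents $\sigma\subset\varrho$. The norm of
$\Phi$ on $\A^p(G,\omega)$ is $\sup_\pi|\Phi_\pi|_{p'}/\omega(\pi)$.

A \emph{weight} is a positive function on $\Gh$, bounded away from zero, with
$\omega(\sigma)\le\omega(\pi)\omega(\pi')$ for $\sigma\subset\pi\otimes\pi'$. It is
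\emph{weakly subadditive} if, for some $C\ge1$,
\[
\omega(\sigma)\le C\max\{\omega(\pi),\omega(\pi')\}\quad\text{whenever }
\sigma\subset\pi\otimes\pi'.
\]
The polynomial weights $\omega_S^\alpha=(1+\tau_S)^\alpha$, $\alpha\ge0$, are
examples. Here $G$ is a Lie group and $\tau_S$ is the length function of a finite
generating set $S$ of $\Gh$. A compact group is \emph{tall} if it has only finitely
many irreducible representations of each dimension.

Let $\A^p_\pi$ denote $\trig_\pi$ as a subspace of the unweighted algebra $\A^p(G)$.
Its norm is $d_\pi^2|\hat u(\pi)|_p$, which for $p=2$ equals $d_\pi\norm u_{L^2}$.
Given $b:\Gh\to(0,\infty)$, let $\fH_b$ be the Hilbert space with
\[
\norm v_{\fH_b}^2=\sum_\pi b(\pi)^{-1}\norm{v_\pi}_{\A^2}^2 .
\]
The functions $(b(\pi)/d_\pi)^{1/2}\pi_{ij}$ form an orthonormal basis of it. Hence
the functional $v_1\otimes\dots\otimes v_k\mapsto\Phi(v_1\cdots v_k)$ on the Hilbert
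space $\fH_b^{\otimes k}$ has squared norm
\begin{equation}\label{eq:HS}
\sum_{\pi_1,\dots,\pi_k}b(\pi_1)\cdots b(\pi_k)\,
|\Phi_{\pi_1\otimes\dots\otimes\pi_k}|_2^2 .
\end{equation}
Constants implied by $\lesssim$ depend only on $G$, $p$ and the weight.

\subsection{Operator spaces}
We refer to \cite{ER,pisierB} for the following facts. Subscripts $R$ and $C$ denote
the row and column structures on a Hilbert space. The completely bounded norm of a map
from a row space to a column space, or conversely, is its Hilbert--Schmidt norm. We
have $\fH_R\otimes^h\fV=\fH_R\hat\otimes\fV$ and
$\fV\otimes^h\fH_C=\fV\hat\otimes\fH_C$, and $\hat\otimes$ distributes over
$\ell^1$-sums. If $(v_j)$ is a finite orthonormal basis of $\fH$, a map $B$ on
$\fH_R\hat\otimes\fV$ has the same completely bounded norm as the map which sends
$u\in\fV$ to the column $(B(v_j\otimes u))_j$.

As in \cite{LSS}, we put $\mathrm C^p_d=[\mathrm C_d,\mathrm R_d]_{1/p}$ and
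$\Sch^p_d=[\Sch_d^\infty,\Sch_d^1]_{1/p}=\mathrm C^p_d\otimes^h\mathrm C^{p'}_d$, and
we regard $\A^p(G,\omega)$ as a weighted $\ell^1$-sum of these operator spaces. It is
a completely contractive Banach algebra, and the spaces $\A^p(G)$ form an interpolation
scale (\cite[\S1.1]{LSS}). Translations by $G\times G$ are complete isometries. By
interpolation, the identity maps between $\mathrm C_d^p$ and $\mathrm C_d$ have
completely bounded norm at most $d^{1/(2p)}$. Hence those between $\Sch^p_d$ and
$\Sch^2_{d,C}=\mathrm C_d\otimes^h\mathrm C_d$ have completely bounded norm at most
$d^{1/2}$. The same holds for rows. So for $E=R$ or $C$,
\begin{equation}\label{eq:blocks}
\norm{\id:\A^p_\pi\to(\A^2_\pi)_E}_\cb\le d_\pi^{1/p},\qquad
\norm{\id:(\A^2_\pi)_E\to\A^p_\pi}_\cb\le d_\pi^{1/p'} .
\end{equation}
The space $\Sch^2_d$ is an operator Hilbert space. If $(e_z)$ is an orthonormal basis
of an operator Hilbert space and $\theta$ maps that space into
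$\mathcal B(\fK,\fK')$, then by \cite{pisier}
\begin{equation}\label{eq:OH}
\norm\theta_\cb^2=\sup\Big\{\Big\Vert\sum_z\theta(e_z)h^2\theta(e_z)^*\Big\Vert_2:
h\ge0,\ \norm h_4\le1\Big\}.
\end{equation}
Finally, by Blecher's theorem \cite{blecher}, an algebra $\fA$ is completely
representable if and only if its multiplication is completely bounded on
$\fA\otimes^h\fA$.

\section{Q-algebras}\label{sec:Q}

For a finite scalar array $a=(a_{i_0\dots i_k})$, let $\norm a$ be its norm as a
$(k+1)$-linear form on $\ell^\infty$. Davie's criterion (\cite{davie}; see also
\cite[Ch.\ 18]{DJT}) says that a commutative Banach algebra is a Q-algebra if there is
a constant $K$ such that
\begin{equation}\label{eq:davie}
\Big\Vert\sum a_{i_0\dots i_k}x^0_{i_0}\cdots x^k_{i_k}\Big\Vert\le K^{k+1}\norm a
\end{equation}
for all $k\ge1$, all $a$, and all $x^j_i$ in the unit ball.

\subsection{A multilinear Grothendieck inequality}
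Inequalities of the following kind, and their proof by truncation, go back to Blei
(see \cite{blei}). They have been used to recognize Q-algebras in \cite{tonge,perez},
among other places. We give the proof because we need the dependence on $k$.

\begin{lemma}\label{lem:GT}
Let $\fH$ be a Hilbert space. Let the vectors $h^j_i$ be in its unit ball, and let
$F_i$ be functionals of norm at most one on $\fH^{\otimes k}$. Then
\[
\Big|\sum a_{i_0\dots i_k}F_{i_0}(h^1_{i_1}\otimes\dots\otimes h^k_{i_k})\Big|
\le4\cdot6^k\norm a .
\]
\end{lemma}

\begin{proof}
Fix $a$ with $\norm a=1$. Let $M<\infty$ be the supremum of the left side over all
choices of $\fH$, $h^j_i$ and $F_i$. We may take $\fH=\Cee^m$. Let
$\eps,\eps^1,\dots,\eps^k$ be independent and uniformly distributed in $\{\pm1\}^m$.
For vectors $x_l$ in a Hilbert space,
$\Ee\norm{\sum\eps_lx_l}^4\le3(\sum\norm{x_l}^2)^2$. This has two consequences.
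First, $\norm c_2\le\sqrt3\,\Ee|\sum c_l\eps_l|$ for $c\in\Cee^m$. So by the
Hahn--Banach theorem, $h^j_i=\Ee[V^j_i(\eps)\eps]$ for some function $V_i^j$ with
$|V^j_i|\le\sqrt3$. Second, by induction on $k$, the function
$W_i=F_i(\eps^1\otimes\dots\otimes\eps^k)$ satisfies $\Ee|W_i|^4\le3^k$. Now
\[
F_{i_0}(h^1_{i_1}\otimes\dots\otimes h^k_{i_k})
=\Ee\big[W_{i_0}V^1_{i_1}(\eps^1)\cdots V^k_{i_k}(\eps^k)\big].
\]
Split each $W_i$ at height $t$. The parts with $|W_i|\le t$ contribute at most
$3^{k/2}t$ to the sum. The remaining parts have $L^2$-norm at most $3^{k/2}/t$. They
give a sum of the original form over the Hilbert space $L^2(\{\pm1\}^m)$, and so
contribute at most $3^kM/t$. Taking $t=2\cdot3^k$ gives
$M\le2\cdot3^{3k/2}+M/2$.
\end{proof}

\subsection{A sufficient condition}
In a product of several functions, we absorb the factor of highest frequency into the
functional and treat the other factors as vectors in a Hilbert space. We write $uT$
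for the functional $v\mapsto T(uv)$.

\begin{proposition}\label{prop:Q}
Let $\fA=\A^p(G,\omega)$ and $b(\pi)=d_\pi^{(2/p-1)_+}\omega(\pi)^{-2}$. Suppose that
there are a function $\ell:\Gh\to\mathbb R$ and a constant $K$ such that
\begin{equation}\label{eq:Q}
\sum_{\ell(\pi_1),\dots,\ell(\pi_k)\le\ell(\lambda)}b(\pi_1)\cdots b(\pi_k)\,
|(uT)_{\pi_1\otimes\dots\otimes\pi_k}|_2^2\le K^{2k}
\end{equation}
whenever $k\ge1$, $\lambda\in\Gh$, $u\in\trig_\lambda$, $\norm u_\fA\le1$ and
$\norm T_{\fA^*}\le1$. Then $\fA$ is a Q-algebra.
\end{proposition}

\begin{proof}
The left side of \eqref{eq:davie} is a continuous convex function of each $x^j_i$, and
$\fA$ is an $\ell^1$-sum. We may therefore assume that each $x^j_i$ lies in a single
space $\trig_{\lambda(j,i)}$. By \eqref{eq:schatten} it then lies in the unit ball of
$\fH_b$.

Apply a functional $T$ of norm one to the sum. Divide the terms into $k+1$ classes,
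according to the first $j$ at which $\ell(\lambda(j,i_j))$ is largest. For the $j$th
class, define
\[
F_i\Big(\bigotimes_{n\ne j}v_n\Big)
=T\Big(x^j_i\prod_{n<j}P_i^{<}v_n\prod_{n>j}P_i^{\le}v_n\Big).
\]
Here $P_i^{<}$ and $P_i^{\le}$ are the projections onto the components $\pi$ with
$\ell(\pi)<\ell(\lambda(j,i))$ and $\ell(\pi)\le\ell(\lambda(j,i))$, respectively. The
sum over this class is the full sum
$\sum a_{i_0\dots i_k}F_{i_j}(\bigotimes_{n\ne j}x^n_{i_n})$. By \eqref{eq:HS} and
\eqref{eq:Q}, each $F_i$ has norm at most $K^k$ on $\fH_b^{\otimes k}$. Lemma
\ref{lem:GT} now bounds the left side of \eqref{eq:davie} by $4(k+1)(6K)^k\norm a$.
\end{proof}

\begin{corollary}\label{cor:Q}
Suppose that there are positive functions $\ell,f$ on $\Gh$ and a constant $C$ such
that
\[
\omega(\sigma)\le C^k\omega(\lambda)f(\pi_1)\cdots f(\pi_k)
\]
whenever $\sigma\subset\lambda\otimes\pi_1\otimes\dots\otimes\pi_k$ and
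$\ell(\pi_j)\le\ell(\lambda)$ for all $j$. If
\[
Z=\sum_\pi d_\pi^{|2/p-1|}f(\pi)^2\omega(\pi)^{-2}<\infty,
\]
then $\A^p(G,\omega)$ is a Q-algebra.
\end{corollary}

\begin{proof}
Fix $u$, $T$ and $\varrho=\pi_1\otimes\dots\otimes\pi_k$ as in \eqref{eq:Q}. Let $T'$
agree with $T$ on the constituents of $\lambda\otimes\varrho$ and vanish on all other
components. Then $(uT)_\varrho=(uT')_\varrho$. Since $\A^p(G)$ is a Banach algebra and
$\norm u_{\A^p}\le1/\omega(\lambda)$, the functional $uT'$ has norm at most
$C^k\prod f(\pi_j)$ on $\A^p(G)$. Apply \eqref{eq:schatten} with $q=p'$ to each
constituent of $\varrho$. This gives
\[
|(uT)_\varrho|_2\le C^k\prod_jf(\pi_j)\,d_{\pi_j}^{(1/2-1/p)_+}.
\]
So \eqref{eq:Q} holds with $K^2=C^2Z$.
\end{proof}

\section{Representability as an operator algebra}\label{sec:nec}

\subsection{Limit maps}
Let $\fA=\A^p(G,\omega)$, with $\omega$ any weight, and let $F\subset\Gh$ be finite.
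We call $\Phi:\trig_F\to\M_{k,l}$ a \emph{limit map} for $\fA$ if
\[
\Phi(v)=\lim_n\Theta_n(vu_n)\qquad(v\in\trig_F),
\]
where the $\Theta_n:\fA\to\M_{k,l}$ are complete contractions, $\norm{u_n}_\fA\le1$,
and $u_n\in\trig_{\lambda_n}$ for a sequence of distinct $\lambda_n\in\Gh$.

\begin{proposition}\label{prop:limit}
{\bf(i)} Let $\fA$ be representable and $b(\pi)=d_\pi^{(2/p-1)_+}\omega(\pi)^{-2}$.
There is a constant $K$, independent of $F$, such that every scalar limit map has norm
at most $K$ on $\trig_F\subset\fH_b$.

{\bf(ii)} Let $\fA$ be completely representable and
$b(\pi)=d_\pi^{2/p}\omega(\pi)^{-2}$. There is a constant $K$, independent of $F$,
such that every limit map has completely bounded norm at most $K$ on
$\trig_F\subset(\fH_b)_R$.
\end{proposition}

\begin{proof}
We treat the two cases together, with $k=l=1$ in (i). Embed $\fA$ in some
$\mathcal B(\fH)$, isomorphically or completely isomorphically. A complete contraction
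$T:\fA\to\M_{k,l}$ extends to $\mathcal B(\fH)$, by the Hahn--Banach theorem or by
Wittstock's theorem. The extension is a coefficient of a $*$-representation. Hence
\begin{equation}\label{eq:factor}
T(vu)=\varphi(v)\psi(u),\qquad\varphi:\fA\to\mathcal B(\fK,\Cee^k),\quad
\psi:\fA\to\mathcal B(\Cee^l,\fK).
\end{equation}
Here $\norm\psi\le1$, while $\norm\varphi\le K$ in (i) and $\norm\varphi_\cb\le K$ in
(ii). The constant $K$ depends only on the embedding.

Let $\tau$ be the action of $G\times G$ by translations. By Carath\'eodory's theorem,
there is a finitely supported probability measure $\sum_it_i\delta_{g_i}$ on
$G\times G$ which agrees with Haar measure on all products $c\bar c'$ of coefficients
$c,c'$ of $\tau|_{\trig_F}$. Let $\Phi$ be a limit map. Then so is each
$\Phi\circ\tau_{g_i}^{-1}$. We can therefore choose $u_i\in\trig_{\lambda_i}$ in the
unit ball, and complete contractions $\Theta_i$, for which the maps
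\[
\Phi_i(v)=\Theta_i((\tau_{g_i}v)u_i)
\]
are as close to $\Phi$ as we wish. We can also make the finite sets
$E_i=\{\sigma:\sigma\subset\pi\otimes\lambda_i\text{ for some }\pi\in F\}$ pairwise
disjoint. Indeed, $\sigma\subset\pi\otimes\lambda$ implies
$\lambda\subset\bar\pi\otimes\sigma$, so each choice excludes only finitely many
$\lambda$ at later stages. Let $T$ equal $\Theta_i$ on $\trig_{E_i}$ for each $i$, and
zero on all other components. As $\fA$ is an $\ell^1$-sum, $T$ is a complete
contraction. By \eqref{eq:factor}, $\Phi_i(v)=\varphi(\tau_{g_i}v)\psi(u_i)$.

Let $(v_{\pi j})_{j\le d_\pi^2}$ be an orthonormal basis of $\trig_\pi\subset\fH_b$.
Let $X=\sum x_{\pi j}\otimes v_{\pi j}\in\M_n(\trig_F)$. The spaces $\trig_\pi$ are
irreducible and pairwise inequivalent under $\tau$. Schur orthogonality therefore
gives
\[
\sum_it_i\Phi_i(X)\Phi_i(X)^*\le\sum_it_i\varphi(\tau_{g_i}X)\varphi(\tau_{g_i}X)^*
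=\sum_{\pi\in F}\Big(\sum_jx_{\pi j}x_{\pi j}^*\Big)\otimes Q_\pi,
\]
where $Q_\pi=d_\pi^{-2}\sum_j\varphi(v_{\pi j})\varphi(v_{\pi j})^*$. This matrix does
not depend on the basis, and we claim that $\norm{Q_\pi}\le K^2$.

In (i) there is an orthonormal basis with $\norm{v_{\pi j}}_\fA=1$. If $p\le2$, take
the $\hat v_{\pi j}(\pi)$ to be multiples of matrix units. If $p\ge2$, take them to be
multiples of $d_\pi^2$ orthogonal unitaries. In (ii), the row $(v_{\pi j})_j$ has norm
at most $b(\pi)^{1/2}\omega(\pi)d_\pi^{1/p'}=d_\pi$ over $\fA$, by the second estimate
in \eqref{eq:blocks}. This proves the claim in both cases.

Letting each $\Phi_i$ tend to $\Phi$, we obtain
$\norm{\Phi(X)}^2\le K^2\Vert\sum x_{\pi j}x_{\pi j}^*\Vert$, as required.
\end{proof}

\begin{lemma}\label{lem:supply}
Let $G$ be infinite and $\omega$ weakly subadditive.

{\bf(i)} There is $c>0$ such that, for every $F$, the map $v\mapsto cv(e)$ on
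$\trig_F$ is a limit map for $\A^p(G,\omega)$.

{\bf(ii)} If $G$ is not tall, there are $c>0$ and $D\in\mathbb N$ with the following
property. For every $F$ and every complete contraction $\Phi:\A^p(G)\to\M_{k,l}$, the
map $c\Phi|_{\trig_F}$ is a sum of $D$ limit maps for $\A^p(G,\omega)$.
\end{lemma}

\begin{proof}
Choose distinct $\lambda_n\in\Gh$ such that $\omega(\lambda_n)$ either is bounded or
tends to infinity. In (ii), choose them all of the same dimension $D$. There is
$c_0>0$ such that, for each $F$ and all large $n$,
\[
\omega(\sigma)\ge c_0\,\omega(\lambda_n)\qquad
(\sigma\subset\pi\otimes\lambda_n,\ \pi\in F).
\]
In the bounded case this holds because $\inf\omega>0$. In the other case it follows
from $\omega(\lambda_n)\le C\max\{\omega(\bar\pi),\omega(\sigma)\}$. So if $\Psi$ is a
limit map for $\A^p(G)$ along a subsequence of $(\lambda_n)$, then $c_0\Psi$ is one
for $\A^p(G,\omega)$. To see this, divide $u_n$ by $\omega(\lambda_n)$, cut $\Theta_n$
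down to these $\sigma$, and multiply it by $c_0\omega(\lambda_n)$. We may thus assume
that $\omega=1$.

For (i), take $u_n=\chi_{\lambda_n}/d_{\lambda_n}$, where $\chi$ denotes the
character, and let $\Theta_n$ be evaluation at $e$. For (ii), put
$u_{nj}=(\lambda_n)_{1j}/D$ and $\Theta_{nj}(w)=\Phi(w\bar u_{nj})$ for $j\le D$. Both
$u_{nj}$ and $\bar u_{nj}$ lie in the unit ball of $\A^p(G)$, and
$\sum_j\Theta_{nj}(vu_{nj})=D^{-2}\Phi(v)$. It remains to pass to a subsequence along
which each summand converges on $\trig_F$.
\end{proof}

\subsection{Weakly subadditive weights}

\begin{theorem}\label{theo:main}
Let $G$ be a compact group and $\omega$ a weakly subadditive weight. Suppose either
that $1\le p\le2$, or that $G$ is not tall and $1\le p\le\infty$. Then the following
are equivalent:
\begin{itemize}
\item[(a)] $\A^p(G,\omega)$ is a Q-algebra;
\item[(b)] $\A^p(G,\omega)$ is representable;
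\item[(c)] $\sum_{\pi\in\Gh}d_\pi^{|2/p-1|}\omega(\pi)^{-2}<\infty$.
\end{itemize}
For tall $G$ and $p>2$ we still have
{\rm(c)}$\Rightarrow${\rm(a)}$\Rightarrow${\rm(b)}, and {\rm(b)} implies
$\sum_\pi\omega(\pi)^{-2}<\infty$.
\end{theorem}

\begin{proof}
Corollary \ref{cor:Q}, with $\ell=\omega$ and $f=1$, shows that (c) implies (a). By
Cole's theorem, (a) implies (b).

Assume (b), with $G$ infinite. Let $b$ be as in Proposition \ref{prop:limit} (i). By
\eqref{eq:HS}, evaluation at $e$ has squared norm $\sum_{\pi\in F}b(\pi)$ on
$\trig_F\subset\fH_b$. So Lemma \ref{lem:supply} (i) gives $\sum_\pi b(\pi)<\infty$.
This is (c) if $p\le2$, and it is the last assertion if $p>2$. Now let $p>2$ and let
$G$ not be tall. Choose $\Phi$ so that each $\Phi_\pi$ has rank one and
$|\Phi_\pi|_{p'}=1$. Then $\Phi$ has norm one on $\A^p(G)$, and
$|\Phi_\pi|_2^2=d_\pi^{1-2/p}$. Lemma \ref{lem:supply} (ii) gives
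$\sum_\pi b(\pi)|\Phi_\pi|_2^2<\infty$, which is (c).
\end{proof}

The sufficiency part of the next theorem follows the Littlewood splitting used for
$p=1$ in \cite{GLSS}.

\begin{theorem}\label{theo:cb}
Let $\omega$ be weakly subadditive and $1\le p\le\infty$. If
$\sum_\pi d_\pi^2\omega(\pi)^{-2}<\infty$, then $\fA=\A^p(G,\omega)$ is completely
representable. The converse holds if $G$ is not tall. For every $G$, complete
representability implies $\sum_\pi d_\pi^{2/p}\omega(\pi)^{-2}<\infty$.
\end{theorem}

\begin{proof}
Let $b(\pi)=d_\pi^{2/p}\omega(\pi)^{-2}$ and $E=R$ or $C$. By \eqref{eq:blocks}, the
identity $\fA\to(\fH_b)_E$ is completely contractive. We also have
\begin{equation}\label{eq:rowtoA}
\norm{\id:(\fH_b)_E\to\A^p(G)}_\cb^2\le\sum_\pi b(\pi)d_\pi^{2/p'}
=\sum_\pi d_\pi^2\omega(\pi)^{-2}.
\end{equation}
Indeed, the adjoint map takes values in a column or row space. So the square of its
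completely bounded norm is at most the sum of the corresponding squares for its blocks,
and \eqref{eq:blocks} applies.

Write the multiplication as $m_1+m_2$, where $m_1$ is its part on those
$\trig_\pi\otimes\trig_\lambda$ with $\omega(\pi)\le\omega(\lambda)$. Checking one
block at a time, we see that $m_1:\A^p(G)\hat\otimes\fA\to\fA$ has completely bounded
norm at most $C$. If \eqref{eq:rowtoA} is finite, the chain
\[
\fA\otimes^h\fA\to(\fH_b)_R\otimes^h\fA=(\fH_b)_R\hat\otimes\fA
\to\A^p(G)\hat\otimes\fA
\]
shows that $m_1$ is completely bounded on $\fA\otimes^h\fA$. For $m_2$ we use
$(\fH_b)_C$ in the second variable. Blecher's theorem gives the first assertion.

The last assertion follows from Proposition \ref{prop:limit} (ii) and Lemma
\ref{lem:supply} (i). If $G$ is not tall, use Lemma \ref{lem:supply} (ii) instead,
with $\Phi(v)=(d_\pi^{-1/p}v_\pi)_{\pi\in F}$ taking values in the column space over
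$\ell^2\text{-}\bigoplus_{\pi\in F}\A^2_\pi$. This is a complete contraction on
$\A^p(G)$, by \eqref{eq:blocks}. Its completely bounded norm on $(\fH_b)_R$ is its
Hilbert--Schmidt norm, whose square is $\sum_{\pi\in F}d_\pi^2\omega(\pi)^{-2}$.
\end{proof}

\begin{corollary}\label{cor:lie}
Let $G$ be a non-trivial compact connected Lie group, and let
$\kappa=(d(G)-r(G))/2$.

{\bf(i)} Suppose that $p\le2$ or that $G$ is not semisimple. Then
$\A^p(G,\omega_S^\alpha)$ is representable, equivalently a Q-algebra, if and only if
$\alpha>\frac{r(G)}2+\kappa\,|\frac1p-\frac12|$.

{\bf(ii)} For complete representability, $\alpha>d(G)/2$ is sufficient and
$\alpha>\frac{r(G)}2+\frac\kappa p$ is necessary. If $G$ is not semisimple, then
$\alpha>d(G)/2$ is necessary.
\end{corollary}

\begin{proof}
Let $|\pi|$ be the length of the highest weight of $\pi$. Then $1+\tau_S(\pi)$ is
comparable to $1+|\pi|$ (see the proof of \cite[Thm.\ 5.4]{LST}). There are $\kappa$
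positive roots. So Weyl's formula gives $d_\pi\lesssim(1+|\pi|)^\kappa$, with the
reverse estimate on a subcone of the dominant chamber with non-empty interior. Hence,
for $\theta\ge0$, the series $\sum_\pi d_\pi^\theta\omega_S^\alpha(\pi)^{-2}$
converges exactly when $2\alpha>r(G)+\theta\kappa$. If $G$ is not semisimple, it has
infinitely many one dimensional representations, and so is not tall.
\end{proof}

Thus the second term of \eqref{eq:old} can be dropped. Moreover, for each non-abelian
$G$ and each $p\le2$, there is an interval of orders for which the algebra is a
Q-algebra but is not completely representable.

\section{The group $\su(2)$}\label{sec:su2}

In this section $G=\su(2)$, for which the polynomial weights are equivalent to the
weights $d^\alpha(\pi)=d_\pi^\alpha$. Fix $\lambda\in\Gh$ and a real number $N\ge1$.
Put $\rho=1+N/d_\lambda$. Let $\trig_N$ be the sum of the spaces $\trig_\pi$ with
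$d_\pi\le N$, with the norm of $L^2(G)$. If $\sigma\subset\pi\otimes\lambda$ and
$d_\pi\le N$, then $|d_\sigma-d_\lambda|<N$ and $d_\sigma\le\rho d_\lambda$.

Tensor products are free of multiplicity. For $\sigma\subset\pi\otimes\lambda$, write
an isometric intertwiner as $\xi\mapsto\sum_ie_i\otimes U^{\pi\sigma}_i\xi$, where
$U^{\pi\sigma}_i:\fH_\sigma\to\fH_\lambda$. By Schur's lemma,
\begin{equation}\label{eq:schur}
\sum_iU_i^*U_i=I,\qquad\sum_iU_iU_i^*=\frac{d_\sigma}{d_\lambda}I,\qquad
\Tr(U_i^*U_j)=\frac{d_\sigma}{d_\pi}\delta_{ij},
\end{equation}
where $U_i=U_i^{\pi\sigma}$. If $\sigma\not\subset\pi\otimes\lambda$, put
$U_i^{\pi\sigma}=0$. For $v\in\trig_N$ and $u\in\trig_\lambda$ we then have
\begin{equation}\label{eq:product}
\widehat{vu}(\sigma)=\frac{d_\lambda}{d_\sigma}\sum_{d_\pi\le N}d_\pi\sum_{i,j}
\hat v(\pi)_{ij}\,(U^{\pi\sigma}_i)^*\hat u(\lambda)U^{\pi\sigma}_j .
\end{equation}

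\subsection{An estimate for $6j$-symbols}
For $\sigma,\sigma'\in\Gh$, consider the equivariant maps between Hilbert--Schmidt
spaces
\[
L_\pi:\operatorname{End}\fH_\lambda\to\operatorname{Hom}(\fH_{\sigma'},\fH_\sigma),
\qquad L_\pi(X)=\sum_i(U_i^{\pi\sigma})^*XU_i^{\pi\sigma'},
\]
and put $g(\sigma,\sigma')=\Vert\sum_{d_\pi\le N}d_\pi L_\pi^*L_\pi\Vert$. The domain
and range are free of multiplicity, so $L_\pi$ acts by a scalar $l_{\pi\nu}$ between
their components of spin $\nu$. Therefore
\begin{equation}\label{eq:g}
g(\sigma,\sigma')=\max_\nu\sum_{d_\pi\le N}d_\pi|l_{\pi\nu}|^2
=\Big\Vert\sum_{d_\pi\le N}d_\pi L_\pi L_\pi^*\Big\Vert
=\Big\Vert\sum_{d_\pi\le N}d_\pi\bar L_\pi\otimes L_\pi\Big\Vert .
\end{equation}
The numbers $g(\sigma,\sigma')$ will play the part of the intersections of pairs of
tubes in C\'ordoba's proof of the Kakeya maximal inequality \cite{cordoba}.

\begin{lemma}\label{lem:6j}
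We have $\sum_{\sigma,\sigma'}g(\sigma,\sigma')\lesssim\rho^2N^3\log(2N)$.
\end{lemma}

\begin{proof}
Suppose that $g(\sigma,\sigma')\ne0$, and define the integers
\[
a=d_\lambda,\quad a'=\tfrac12(d_\sigma+d_{\sigma'}),\quad
\delta=\tfrac12|d_\sigma-d_{\sigma'}|,\quad k=\min\{\delta,|a-a'|\}.
\]
There are $O(N)$ possible $\sigma$. For each $\sigma$ and each value $0\le k\le N$,
there are at most four possible $\sigma'$. It therefore suffices to prove that
\begin{equation}\label{eq:decay}
g(\sigma,\sigma')\le3\rho^2N^2/\max\{1,k\}.
\end{equation}
By \eqref{eq:schur},
$\norm{L_\pi(X)}_2^2\le\sum_i\Vert XU_i^{\pi\sigma'}\Vert_2^2\le\rho\norm X_2^2$. This
settles the case $k=0$, so let $k\ge1$.

Let $\mathcal I$ be the space of equivariant maps
$\operatorname{End}\fH_\lambda\to\operatorname{Hom}(\fH_{\sigma'},\fH_\sigma)$, with
the Hilbert--Schmidt norm. It is the space of invariant vectors in a fourfold tensor
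product. Put $m=\min\{a,a'\}$. Then $\mathcal I$ has an orthonormal basis
$(e_\nu)_{\delta\le\nu<m}$, with $e_\nu$ supported on the component of spin $\nu$, and
$L_\pi=\sum_\nu(2\nu+1)^{1/2}l_{\pi\nu}e_\nu$. Let $\mathcal C$ be the Casimir
operator of the action $(s\cdot L)(X)=\sigma(s)L(\lambda(s)^{-1}X)$ on all linear
maps. It preserves $\mathcal I$, and $\mathcal CL_\pi=\frac14(d_\pi^2-1)L_\pi$. In
particular the $L_\pi$ are orthogonal. By \eqref{eq:schur}, the non-zero ones have
squared norm $d_\sigma d_{\sigma'}/d_\pi$ in $\mathcal I$. Hence
\begin{equation}\label{eq:christoffel}
\sum_{d_\pi\le N}d_\pi|l_{\pi\nu}|^2=\frac{d_\sigma d_{\sigma'}}{2\nu+1}
\sup_f|f_\nu|^2,
\end{equation}
where $f=\sum f_\nu e_\nu$ runs over the unit vectors in the span of the $L_\pi$ with
$d_\pi\le N$. Every such $f$ satisfies $\langle\mathcal Cf,f\rangle\le N^2/4$.

We now use the three-term recurrence for $6j$-symbols of Schulten and Gordon
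\cite{SG}, in the symmetric form of \cite[(16)--(20)]{AABMR}. It says that
$\mathcal C$ is tridiagonal in the basis $(e_\nu)$. Since two of our four spins are
equal, the entries reduce to
\[
\langle\mathcal Ce_\nu,e_\nu\rangle=s_\nu+s_{\nu+1}+\tfrac14(\delta^2-1),\qquad
|\langle\mathcal Ce_\nu,e_{\nu-1}\rangle|=q_\nu,
\]
where
\[
s_\nu=\frac{a^2+a'^2-2\nu^2}8,\qquad
q_\nu^2=\frac{(a^2-\nu^2)(a'^2-\nu^2)}{16}\cdot
\frac{\nu^2-\delta^2}{\nu^2-\frac14}.
\]
Let $\delta\le\nu\le m$. The first factor of $q_\nu^2$ equals
$s_\nu^2-(a^2-a'^2)^2/64$. The second is at most $1-3\delta^2/(4\nu^2)$, because
$\delta\ge1$. So $t_\nu=(s_\nu^2-q_\nu^2)^{1/2}$ satisfies
\[
t_\nu\ge\max\Big\{\frac{\sqrt3\,\delta}{2\nu}s_\nu,\ \frac{|a^2-a'^2|}8\Big\}
\ge\frac{a^2k}{20\nu}.
\]
For the last step, use the first term if $\nu\le a/2$, when $s_\nu\ge a^2/16$, and the
second term otherwise.

For $x,y\ge0$, the inequality of arithmetic and geometric means gives
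\[
s_\nu(x^2+y^2)-2q_\nu xy=\tfrac12(s_\nu-q_\nu)(x+y)^2+\tfrac12(s_\nu+q_\nu)(x-y)^2
\ge t_\nu|x^2-y^2|.
\]
Putting $f_{\delta-1}=f_m=0$, we deduce that
\[
\frac{N^2}4\ge\langle\mathcal Cf,f\rangle\ge\sum_{\nu=\delta}^m\frac{a^2k}{20\nu}
\big||f_\nu|^2-|f_{\nu-1}|^2\big| .
\]
Telescoping from $\delta$ to $\nu$ yields $|f_\nu|^2\le5N^2\nu/(a^2k)$. Together with
\eqref{eq:g} and \eqref{eq:christoffel}, this proves \eqref{eq:decay}.
\end{proof}

\subsection{Multiplying low by high frequencies}

\begin{proposition}\label{prop:para}
Let $1\le p\le\infty$.

{\bf(i)} For $v\in\trig_N$ and $u\in\trig_\lambda$,
\[
\norm{vu}_{\A^p}\lesssim\rho^2N^{3/2}\sqrt{\log(2N)}\,\norm v_{L^2}\norm u_{\A^p}.
\]

{\bf(ii)} Let $\rho\le3$ and $\gamma=\max\{\frac32,2-\frac1p\}$. Then multiplication,
from $(\trig_N)_R\otimes^h\A^p_\lambda$ or from $\A^p_\lambda\otimes^h(\trig_N)_C$
into $\A^p(G)$, has completely bounded norm $\lesssim N^\gamma\sqrt{\log(2N)}$.
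\end{proposition}

\begin{proof}
As in \eqref{eq:rowtoA}, the inclusion $(\trig_N)_E\to\A(G)$ has completely bounded
norm at most $(\sum_{d_\pi\le N}d_\pi^2)^{1/2}\le N^{3/2}$. This proves both parts for
$p=1$.

(i) By interpolation we need only treat $p=\infty$. Let $W=d_\lambda^2\hat u(\lambda)$
be a contraction. Choose unit vectors $\xi_\sigma,\eta_\sigma$ with
$\langle\widehat{vu}(\sigma)\xi_\sigma,\eta_\sigma\rangle
=\norm{\widehat{vu}(\sigma)}_\infty$. Let $X_{\pi\sigma}$ and $Y_{\pi\sigma}$ be the
matrices with columns $U_i^{\pi\sigma}\xi_\sigma$ and $U_i^{\pi\sigma}\eta_\sigma$.
By \eqref{eq:product} and the Cauchy--Schwarz inequality,
\begin{align*}
\norm{vu}_{\A^\infty}^2
&\le\norm v_{L^2}^2\sum_{d_\pi\le N}d_\pi
\Big\Vert\sum_\sigma\frac{d_\sigma}{d_\lambda}Y_{\pi\sigma}^*WX_{\pi\sigma}\Big\Vert_2^2\\
&\le\rho^2\norm v_{L^2}^2\sum_{\sigma,\sigma'}\sum_{d_\pi\le N}d_\pi
\norm{X_{\pi\sigma}X_{\pi\sigma'}^*}_2\norm{Y_{\pi\sigma}Y_{\pi\sigma'}^*}_2 .
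\end{align*}
We have $X_{\pi\sigma}X_{\pi\sigma'}^*=L_\pi^*(\xi_\sigma\xi_{\sigma'}^*)$, and
similarly for $Y$. So the inner sum is at most $g(\sigma,\sigma')$, and Lemma
\ref{lem:6j} applies.

(ii) The automorphism $u\mapsto u(\cdot^{-1})$ transposes Fourier coefficients, up to
unitary equivalence. It is therefore a complete isometry of $\A^p(G)$ onto its
opposite. Hence the column estimate follows from the row estimate. Let $(v_{\pi ij})$
be the orthonormal basis of $\trig_N$ with
$\hat v_{\pi ij}(\pi)=d_\pi^{-1/2}e_{ij}$. We must estimate the map $B$ which sends
$u$ to the column $(v_{\pi ij}u)_{\pi,i,j}$. By interpolation we need only treat
$p=\infty$ and $p=2$.

Let $p=\infty$. For $X\in\M_n(\M_{d_\lambda})$, \eqref{eq:schur} gives
$\Vert\sum_{i,j}|U_i^*XU_j|^2\Vert\le(d_\sigma/d_\lambda)\norm X^2$. So by
\eqref{eq:product}, the $\sigma$-component of $B$ has completely bounded norm at most
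$\rho^{3/2}(\sum_{d_\pi\le N}d_\pi)^{1/2}\lesssim N$. There are $O(N)$ components, and
hence $\norm B_\cb\lesssim N^2$.

Let $p=2$. Embed $\A^2(G)$ completely isometrically in some $\mathcal B(\fK)$, and let
$\theta_\sigma$ be the restriction of this embedding to $\A^2_\sigma$. For $h$ as in
\eqref{eq:OH} and maps $\theta,\theta'$ on operator Hilbert spaces, consider the
$\Sch^2(\fK)$-valued sesquilinear form
$[\theta,\theta'](w,w')=h\theta(w)^*\theta'(w')h$. Its squared Hilbert--Schmidt norm
is
\[
\Tr\Big[\Big(\sum_z\theta(e_z)h^2\theta(e_z)^*\Big)
\Big(\sum_z\theta'(e_z)h^2\theta'(e_z)^*\Big)\Big].
\]
Thus $\norm{[\theta_\sigma,\theta_{\sigma'}]}_2\le1$ and
$\norm B_\cb^2=\sup_h\norm{[B,B]}_2$. Let
$M^\sigma_{\pi ij}:\A^2_\lambda\to\A^2_\sigma$ be the map
$u\mapsto(v_{\pi ij}u)_\sigma$. Then
\[
[B,B]=\sum_{\sigma,\sigma'}[\theta_\sigma,\theta_{\sigma'}]\circ K_{\sigma\sigma'},
\qquad
K_{\sigma\sigma'}=\sum_{\pi,i,j}\overline{M^\sigma_{\pi ij}}\otimes M^{\sigma'}_{\pi ij}.
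\]
In the isometric coordinates $d^{3/2}\hat u$, formula \eqref{eq:product} reads
\[
M^\sigma_{\pi ij}(X)=(d_\pi d_\sigma/d_\lambda)^{1/2}(U_i^{\pi\sigma})^*XU_j^{\pi\sigma}.
\]
The sums over $i$ and $j$ act on different tensor factors. After a permutation of the
factors we therefore have
$K_{\sigma\sigma'}=(d_\sigma d_{\sigma'})^{1/2}d_\lambda^{-1}
\sum_{d_\pi\le N}d_\pi\bar L_\pi\otimes L_\pi$. By \eqref{eq:g},
$\norm B_\cb^2\le\rho\sum_{\sigma,\sigma'}g(\sigma,\sigma')$, and Lemma \ref{lem:6j}
applies once more.
\end{proof}

\subsection{An obstruction from great circles}
For $p>2$, the necessary condition of Theorem \ref{theo:cb} is not sharp. We obtain
better limit maps from the great circles in a two dimensional sphere.

\begin{proposition}\label{prop:circles}
If $p\ge2$ and $\A^p(\su(2),d^\alpha)$ is completely representable, then $\alpha>1$.
\end{proposition}

\begin{proof}
Let $\Tee$ be the diagonal torus, $\zeta(s)=s_{11}$ and
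$w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The sets
$x\Tee wx^{-1}$, $x\in G$, are the great circles in the sphere
$\Sigma=\{s:\Tr s=0\}$. For a function $f$ on $\Sigma$ or on $G$, put
\[
R_nf(x)=\int_\Tee f(xtwx^{-1})\zeta(t)^{-n}\,dt .
\]
Let $\Pi_l$ be the projection of $L^2(\Sigma)$ onto the space $\fY_l$ of spherical
harmonics of degree $l$, and let $P_l$ be the Legendre polynomial. Regard $R_n$ as a
map into $L^2(G)$. Then $R_n^*R_n=\sum_l\beta_{ln}\Pi_l$, where $\beta_{ln}$ is the
$n$th Fourier coefficient of $P_l(\cos\vartheta)$. Recall that
\[
P_l(\cos\vartheta)=\sum_{j=0}^l\gamma_j\gamma_{l-j}e^{i(l-2j)\vartheta},\qquad
\gamma_j=4^{-j}\binom{2j}j\ge(4j+1)^{-1/2}.
\]
Hence $\beta_{ln}\ge1/(2l+1)$ if $|n|\le l$ and $l-n$ is even.

Fix an integer $N$, and let $\fY=\bigoplus_{l\le2N}\fY_l$. The products
$R_nf\,\overline{R_nf'}$ are functions on $G/\Tee$. So there is a finitely supported
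probability measure $\mu=\sum_i\mu_i\delta_{x_i}$, with the cosets $x_i\Tee$ distinct,
such that the formula for $R_n^*R_n$ still holds for $R_n:\fY\to L^2(\mu)$,
$1\le n\le N$. For these $n$, define
\[
\theta_n=(3n)^{-1/p}\sum_{\substack{n\le l\le2n\\ l-n\text{ even}}}
\beta_{ln}^{-1/2}\,\Pi_lR_n^*:L^p(\mu)\to\fY_C .
\]
The sum is a partial isometry on $L^2(\mu)$ of rank at most $9n^2$. As a map into
$\fY_C$, it is completely contractive on $L^\infty(\mu)$. By \eqref{eq:OH}, its
completely bounded norm on the operator Hilbert space $L^2(\mu)$ is at most
$(9n^2)^{1/4}$. By interpolation, $\theta_n$ is a complete contraction.

We claim that $\Phi=\sum_{n=1}^N\theta_nR_n$ is a limit map on $\trig_N$. Let $\pi_m$
be the $m$th symmetric power of the standard representation, with highest weight
vector $\xi_m$. Put
\[
c_x^m(s)=\zeta(x^{-1}sxw^{-1})^m
=\langle\pi_m(s)\pi_m(xw^{-1})\xi_m,\pi_m(x)\xi_m\rangle .
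\]
The functions $s_{12}\zeta^m$ and $s_{21}\zeta^m$ have norm $(m+1)^{-1/2}$ in $\A(G)$,
and $s_{22}\zeta=1+s_{12}s_{21}$. Expand $s\mapsto v(xswx^{-1})$ as a polynomial in
the four entries of $s$. It follows that, for $v\in\trig_N$,
\begin{equation}\label{eq:beam}
\Big\Vert vc_x^m-\sum_{|n|<N}R_nv(x)\,c_x^{m+n}\Big\Vert_\A\longrightarrow0
\qquad(m\to\infty).
\end{equation}
Each of the families $(\pi_m(x_i)\xi_m)_i$ and $(\pi_m(x_iw^{-1})\xi_m)_i$ is
asymptotically orthonormal. The diagonal of $\Sch^p$ is completely contractively
complemented. Hence the map
\[
J_m:L^p(\mu)\to\A^p_{\pi_m},\qquad
J_mf=(m+1)^{-1/p'}\sum_i\mu_i^{1/p}f(x_i)c_{x_i}^m,
\]
has, for large $m$, a left inverse $J_m'$, and both maps have completely bounded norm
$1+o(1)$. Put $u_m=J_m1$. Since $\norm\cdot_{\A^p}\le d_\pi^{1/p'}\norm\cdot_\A$ on
$\trig_\pi$, \eqref{eq:beam} gives $vu_m=\sum_nJ_{m+n}R_nv+o(1)$ in $\A^p(G)$. Let
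$\Theta_m$ equal $\theta_nJ_{m+n}'$ on $\trig_{\pi_{m+n}}$ for $1\le n\le N$, and zero
elsewhere. Then $\Theta_m(vu_m)\to\Phi(v)$. As $d_{\pi_{m+n}}/d_{\pi_m}\to1$,
rescaling $u_m$ and $\Theta_m$ proves the claim for $\A^p(G,d^\alpha)$.

By construction $\Phi(v)=\sum_{l<N}h_l\Pi_l(v|_\Sigma)$, where for $1\le l<N$
\[
h_l=\sum_{\substack{l/2\le n\le l\\ l-n\text{ even}}}(3n)^{-1/p}\beta_{ln}^{1/2}
\gtrsim l^{1/2-1/p}.
\]
Let $2\le d=d_\pi\le N$, let $(v_j)$ be an orthonormal basis of $\A^2_\pi$, and put
$y_l=\sum_j\norm{\Pi_l(v_j|_\Sigma)}^2$. For points $s,s'\in\Sigma$ at angle
$\vartheta$,
\[
\sum_{l<d}y_lP_l(\cos\vartheta)=\sum_jv_j(s)\overline{v_j(s')}
=\frac{\sin d\vartheta}{d\sin\vartheta}.
\]
Comparing the coefficients of $\vartheta^2$ gives $\sum_ly_l\,l(l+1)=\frac23(d^2-1)$.
Since $h_l^2\gtrsim l(l+1)d^{-1-2/p}$ for $l<d$, we get
$\sum_j\norm{\Phi(v_j)}^2\gtrsim d^{1-2/p}$.

Now take $b(\pi)=d_\pi^{2/p-2\alpha}$. The completely bounded norm of
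$\Phi:(\fH_b)_R\supset\trig_N\to\fY_C$ is its Hilbert--Schmidt norm, whose square is
$\gtrsim\sum_{d=2}^Nd^{1-2\alpha}$. By Proposition \ref{prop:limit} (ii), these sums
are bounded in $N$. So $\alpha>1$.
\end{proof}

\subsection{The critical orders}

\begin{theorem}\label{theo:su2}
Let $1\le p\le\infty$ and $\fA=\A^p(\su(2),d^\alpha)$.

{\bf(i)} $\fA$ is representable, equivalently a Q-algebra, if and only if
$\alpha>\max\{\frac1p,\frac12\}$.

{\bf(ii)} $\fA$ is completely representable if and only if
$\alpha>\frac12+\max\{\frac1p,\frac12\}$.
\end{theorem}

\begin{proof}
(i) In view of Theorem \ref{theo:main}, it remains to verify \eqref{eq:Q} when $p>2$
and $\alpha>\frac12$. Here $b=d^{-2\alpha}$, and we take $\ell=d$. Let $\Phi=uT$ be as
in \eqref{eq:Q}. For $1\le N\le kd_\lambda$, Proposition \ref{prop:para} (i) bounds
$\Phi$ on $\trig_N$, and gives
\[
\sum_{d_\sigma\le N}d_\sigma^2|\Phi_\sigma|_2^2\lesssim k^{2\alpha+4}N^3\log(2N).
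\]
Since $2\alpha>1$, dyadic summation yields
\begin{equation}\label{eq:dyadic}
\sum_{d_\sigma\le kd_\lambda}b(\sigma)|\Phi_\sigma|_2^2\lesssim k^{2\alpha+4}.
\end{equation}
Define an associative convolution on $\Gh$ by
\[
(b*b')(\sigma)=\sum_{\pi,\pi':\ \sigma\subset\pi\otimes\pi'}b(\pi)b'(\pi')
\frac{d_\sigma}{d_\pi d_{\pi'}} .
\]
The left side of \eqref{eq:Q} is at most
$\sum_{d_\sigma\le kd_\lambda}b^{*k}(\sigma)|\Phi_\sigma|_2^2$. In each term of
$(b*b)(\sigma)$, one of the two dimensions, say $d_{\pi'}$, is at least $d_\sigma/2$.
Then $b(\pi')d_\sigma/d_{\pi'}\le2^{2\alpha+2}b(\sigma)d_{\pi'}/d_\sigma$. For fixed
$\pi$, the dimensions of all $\pi'$ with $\sigma\subset\pi\otimes\pi'$ add up to
$d_\pi d_\sigma$. Hence $b*b\le Cb$ with $C=2^{2\alpha+3}\sum_\pi b(\pi)<\infty$. So
$b^{*k}\le C^{k-1}b$, and \eqref{eq:Q} follows from \eqref{eq:dyadic}.

(ii) Necessity follows from Theorem \ref{theo:cb} and Proposition \ref{prop:circles}.
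For sufficiency, let $N$ run over $1,2,4,\dots$, and put
$F_N=\{\pi:N/2<d_\pi\le N\}$. The sets $F_N\times\{\lambda:d_\lambda>N/2\}$ and
$\{\lambda:d_\lambda>N\}\times F_N$ partition $\Gh\times\Gh$. Split the multiplication
accordingly. By \eqref{eq:blocks}, the projection of $\fA$ onto
$\trig_{F_N}\subset(\trig_N)_E$ has completely bounded norm
$\lesssim N^{-\alpha-1/p'}$. In each piece $\rho\le3$, so that
$d_\sigma^\alpha\le3^\alpha d_\lambda^\alpha$. By Proposition \ref{prop:para} (ii) and
distributivity over $\ell^1$-sums, the two pieces with index $N$ have completely
bounded norm $\lesssim N^{\gamma-\alpha-1/p'}\sqrt{\log(2N)}$ on $\fA\otimes^h\fA$.
These bounds are summable when
$\alpha>\gamma-\frac1{p'}=\frac12+\max\{\frac1p,\frac12\}$.
\end{proof}

For $p>2$, condition (c) of Theorem \ref{theo:main} would require $\alpha>1/p'$. So
the hypothesis that $G$ is not tall cannot be removed from that theorem. Nor can it be
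removed from the converse in Theorem \ref{theo:cb} when $p>1$.

\section{Johnson's algebra}\label{sec:johnson}

Corollary \ref{cor:Q} and Proposition \ref{prop:limit} do not require weak
subadditivity. We now apply them to $\A_\gamma(G)=\A(G,d)$.

\begin{theorem}\label{theo:johnson}
Let $G$ be a non-trivial compact connected Lie group. Then $\A_\gamma(G)$ is
representable if and only if $G$ is the exceptional group $G_2$. In that case it is a
Q-algebra.
\end{theorem}

\begin{proof}
Let $G=G_2$. Write the highest weight of $\pi$ as $(x-1)\varpi_1+(y-1)\varpi_2$ with
$x,y\ge1$, and put $\ell(\pi)=f(\pi)=x+y$. Weyl's formula reads
\[
120\,d_\pi=xy(x+y)(x+2y)(x+3y)(2x+3y).
\]
Let $\sigma\subset\lambda\otimes\pi_1\otimes\dots\otimes\pi_k$, where
$N=\max_j\ell(\pi_j)\le\ell(\lambda)$. The highest weights of $\sigma$ and $\lambda$
differ by a weight of $\pi_1\otimes\dots\otimes\pi_k$. So each of the six factors for
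$\sigma$ differs by $O(kN)$ from the same factor for $\lambda$. At least five of the
factors for $\lambda$ are at least $N/2$. Thus $d_\sigma\lesssim k^6Nd_\lambda$.
Moreover
\[
\sum_\pi\frac{f(\pi)^2}{d_\pi}\lesssim\sum_{x,y\ge1}\frac1{xy(x+y)^2}<\infty .
\]
By Corollary \ref{cor:Q}, $\A_\gamma(G_2)$ is a Q-algebra.

Now let $G$ be arbitrary, and suppose that $\A_\gamma(G)$ is representable. Fix a
non-zero integral weight $\mu$, and let $\lambda_n$ be the irreducible representation
with extreme weight $n\mu$. Take $u_n=\chi_{\lambda_n}/d_{\lambda_n}^2$, and let
$\Theta$ be the functional with $\Theta_\sigma=d_\sigma I$. Both have norm one. If
$\pi\otimes\lambda_n=\bigoplus m_\sigma\sigma$, then $(u_n\Theta)_\pi$ is the scalar
\[
\frac{\sum m_\sigma d_\sigma^2}{d_\pi d_{\lambda_n}^2}\ge\frac{d_\pi}{\sum m_\sigma},
\]
by the Cauchy--Schwarz inequality. Let $M(\pi)$ be the supremum over $n$ of
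$\sum m_\sigma$. Passing to convergent subsequences and using Proposition
\ref{prop:limit} (i), with $b=1/d$, we obtain
\begin{equation}\label{eq:M}
\sum_\pi d_\pi/M(\pi)^2<\infty .
\end{equation}

We next estimate $M(\pi)$. Let $\Psi$ be the set of positive roots orthogonal to
$\mu$. Let $\Delta$ be the set of positive roots not orthogonal to the highest weight
$\nu\ne0$ of $\pi$. Put $k=|\Delta|$ and $e=|\Delta\cap\Psi|$. Write $U_\Psi$,
$U_\Delta$ and $U_{\Delta\cap\Psi}$ for the corresponding unipotent subgroups of
$G_\Cee$. We claim that
\[
M(\pi)\le\dim\fH_\pi^{U_\Psi}\lesssim|\nu|^{k-e}.
\]
For the first inequality we may take $\mu$ dominant, since this only replaces $U_\Psi$
by a conjugate. A $U$-fixed vector of $\fH_\pi\otimes\fH_{\lambda_n}$, where $U$ is
the maximal unipotent subgroup, is determined by its component along the highest weight
vector of $\lambda_n$. That component is fixed by $U_\Psi$.

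For the second inequality, let $\eta$ be a lowest weight vector of $\fH_\pi^*$. Its
orbit under $U_\Delta$ spans $\fH_\pi^*$. Also, $U_\Delta$ is the product of
$U_{\Delta\cap\Psi}$ with the $k-e$ remaining root subgroups. A $U_\Psi$-fixed vector
$\xi$ is therefore determined by the function $s\mapsto\langle\xi,s\eta\rangle$ on the
product of those root subgroups. This function is a polynomial in $k-e$ variables, of
degree $O(|\nu|)$ in each. The claim follows.

Let $\nu$ run over a $j$-dimensional face of the dominant chamber. On a subcone of the
same dimension we have $d_\pi\gtrsim|\nu|^k$. So \eqref{eq:M} forces
\begin{equation}\label{eq:count}
j+2e<k .
\end{equation}

First take the whole chamber. Then $j=r(G)$, $e=|\Psi|$, and $k$ is the number of
positive roots. If $G$ is not semisimple, choose $\mu$ orthogonal to all roots. If $G$
is semisimple but not simple, choose $\mu$ supported on a simple factor with the fewest
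roots. In both cases $2e\ge k$, contradicting \eqref{eq:count}. If $G$ is simple,
choose a multiple of a fundamental weight, as follows.
\[
\begin{array}{c|cccccc}
G&A_n&B_n,\ C_n&D_n&E_6&E_7&E_8\\ \hline
\Psi&A_{n-1}&B_{n-1},\ C_{n-1}&D_{n-1}&D_5&E_6&E_7\\
j+2e-k&n(n-1)/2&(n-1)(n-2)&(n-2)^2&10&16&14
\end{array}
\]
Each case contradicts \eqref{eq:count}.

Only $F_4$ is left to exclude. Its roots are $\pm\eps_a$, $\pm\eps_a\pm\eps_b$ and
$\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\eps_4)$. Let $\nu$ run over the multiples of
the highest root $\eps_1+\eps_2$, so that $j=1$ and $k=15$. Take $\mu=\eps_3$. Of the
nine roots in $\Psi$, only $\eps_1-\eps_2$ and $\eps_4$ are orthogonal to $\nu$. So
$e=7$, and \eqref{eq:count} fails.
\end{proof}

\section{Summary of results}

\subsection{The table}
Below, $\omega$ is weakly subadditive, Lie groups are non-trivial and connected,
$r=r(G)$ and $\kappa=(d(G)-r(G))/2$. Each entry is necessary and sufficient unless it
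is marked $(*)$. The marked entries are sufficient, and they are necessary when $p=1$.

\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
&Q-algebra, or representable&completely representable\\ \hline
$\A^p(G,\omega)$, $p\le2$&$\sum d_\pi^{2/p-1}\omega(\pi)^{-2}<\infty$&
$\sum d_\pi^2\omega(\pi)^{-2}<\infty$ $(*)$\\ \hline
$\A^p(G,\omega)$, not tall&$\sum d_\pi^{|2/p-1|}\omega(\pi)^{-2}<\infty$&
$\sum d_\pi^2\omega(\pi)^{-2}<\infty$\\ \hline
$\A^p(G,\omega_S^\alpha)$, $p\le2$&$\alpha>\frac r2+\kappa(\frac1p-\frac12)$&
$\alpha>d(G)/2$ $(*)$\\ \hline
$\A^p(G,\omega_S^\alpha)$, not semisimple&$\alpha>\frac r2+\kappa|\frac1p-\frac12|$&
$\alpha>d(G)/2$\\ \hline
$\A^p(\su(2),d^\alpha)$&$\alpha>\max\{\frac1p,\frac12\}$&
$\alpha>\frac12+\max\{\frac1p,\frac12\}$\\ \hline
\end{tabular}
\end{center}

\subsection{Questions}
In (a) and (b), $G$ is semisimple of rank at least two.

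{\bf(a)} What is the critical order for representability of
$\A^p(G,\omega_S^\alpha)$ when $p>2$? By Theorem \ref{theo:main} it lies between
$\frac r2$ and $\frac r2+\kappa(\frac12-\frac1p)$.

{\bf(b)} What is the critical order for complete representability when $p>1$? By
Corollary \ref{cor:lie} it lies between $\frac r2+\frac\kappa p$ and $d(G)/2$.

{\bf(c)} Is there a weight for which $\A(G,\omega)$ is representable but is not a
Q-algebra?

\begin{thebibliography}{99}

\bibitem{AABMR} R. W. Anderson, V. Aquilanti, A. C. P. Bitencourt, D. Marinelli and
M. Ragni, \emph{The screen representation of spin networks: 2D recurrence, eigenvalue
equation for $6j$ symbols, geometric interpretation and Hamiltonian dynamics},
arXiv:1404.4555.

\bibitem{blecher} D. P. Blecher, \emph{A completely bounded characterization of
operator algebras}, Math. Ann. 303 (1995), 227--239.

\bibitem{blei} R. Blei, \emph{The Grothendieck inequality revisited}, Mem. Amer.
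Math. Soc. 232 (2014); arXiv:1111.7304.

\bibitem{cordoba} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical
summation multipliers}, Amer. J. Math. 99 (1977), 1--22.

\bibitem{davie} A. M. Davie, \emph{Quotient algebras of uniform algebras}, J. London
Math. Soc. (2) 7 (1973), 31--40.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing
Operators}, Cambridge Univ. Press, 1995.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Operator Spaces}, Oxford Univ. Press,
2000.

\bibitem{GLSS} M. Ghandehari, H. H. Lee, E. Samei and N. Spronk, \emph{Some
Beurling--Fourier algebras on compact groups are operator algebras}, Trans. Amer.
Math. Soc. 367 (2015), 7029--7059.

\bibitem{johnson} B. E. Johnson, \emph{Non-amenability of the Fourier algebra of a
compact group}, J. London Math. Soc. (2) 50 (1994), 361--374.

\bibitem{LS} H. H. Lee and E. Samei, \emph{Beurling--Fourier algebras, operator
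amenability and Arens regularity}, J. Funct. Anal. 262 (2012), 167--209.

\bibitem{LSS} H. H. Lee, E. Samei and N. Spronk, \emph{$p$-Fourier algebras on compact
groups}, Rev. Mat. Iberoam. 34 (2018), 1469--1514. Our references are to
arXiv:1411.2336.

\bibitem{LY} H. H. Lee and S.-G. Youn, \emph{New deformations of convolution algebras
and Fourier algebras on locally compact groups}, Canad. J. Math. 69 (2017), 434--452.

\bibitem{LST} J. Ludwig, N. Spronk and L. Turowska, \emph{Beurling--Fourier algebras
on compact groups: spectral theory}, J. Funct. Anal. 262 (2012), 463--499.

\bibitem{perez} D. P\'erez-Garc\'{\i}a, \emph{The trace class is a Q-algebra}, Ann.
Acad. Sci. Fenn. Math. 31 (2006), 287--295.

\bibitem{pisier} G. Pisier, \emph{The operator Hilbert space $OH$, complex
interpolation and tensor norms}, Mem. Amer. Math. Soc. 122 (1996), no. 585.

\bibitem{pisierB} G. Pisier, \emph{Introduction to Operator Space Theory}, Cambridge
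Univ. Press, 2003.

\bibitem{SG} K. Schulten and R. G. Gordon, \emph{Exact recursive evaluation of $3j$-
and $6j$-coefficients for quantum-mechanical coupling of angular momenta}, J. Math.
Phys. 16 (1975), 1961--1970.

\bibitem{tonge} A. Tonge, \emph{The von Neumann inequality for polynomials in several
Hilbert--Schmidt operators}, J. London Math. Soc. (2) 18 (1978), 519--526.

\bibitem{varopoulos} N. Th. Varopoulos, \emph{Some remarks on Q-algebras}, Ann. Inst.
Fourier (Grenoble) 22 (1972), no. 4, 1--11.

\end{thebibliography}

\end{document}
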